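# Minimum Height Straight-Line Drawings of Ordered Trees and Outerplanar Graphs in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar straight-line drawings whose vertices lie on horizontal lines, called layers. The height of a drawing is its number of layers. For ordered trees and maximal outerplanar graphs, the minimum height could so far only be approximated, and exact polynomial-time algorithms were posed as open problems in 2016 and 2017. We give such algorithms for ordered trees, for Halin graphs, and for all outerplanar graphs, both over all embeddings and with a prescribed outerplanar embedding. They follow from an algorithm that decides in time $2^{O(wh)}n^{O(1)}$ whether an $n$-vertex planar graph of treewidth $w$ can be drawn on $h$ layers. On arbitrary planar graphs it takes time $2^{O(h^2)}n^{O(1)}$, where the best previous dependence on $h$ was $2^{O(h^3)}$.

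## 1 Introduction

Let $G$ be a planar graph with $n$ vertices. A *layer* is a horizontal line with integer $y$-coordinate. A *straight-line drawing on $h$ layers* places the vertices of $G$ on the layers $1,\dots,h$ and draws the edges as non-crossing segments. Edges may be horizontal or skip layers, and the width is unrestricted. We call $h$ the *height*, and we want to minimize it. The embedding may be free or prescribed. An *ordered tree*, for instance, comes with a cyclic order of the edges at each vertex, which the drawing must respect.

For unordered trees, Mondal, Alam and Rahman [17] compute the minimum height in polynomial time. For ordered trees, Batzill and Biedl [3] give an asymptotic 2-approximation and ask for an exact polynomial-time algorithm. Biedl and Demontigny [7] give a 2-approximation for maximal outerplanar graphs and ask the same question. They also ask whether the height can be minimized, or even approximated, when the outerplanar embedding must be kept. For Halin graphs, Biedl and Sheth [8] give a 12-approximation. For general planar graphs, Dujmović et al. [12] test whether $h$ layers suffice in time $2^{O(h^3)}n$. The optimum can be logarithmic already for trees, so this gives only a quasi-polynomial bound there.

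Homotopy height is a lower bound for the number of layers, but the two can differ by more than a constant factor [6]. Ophelders and Parsa [18] solve a version of homotopy height for ordered trees. They allow curved edges and minimize the largest number of intersections with a vertical line. Their key idea is *bubbling*: a sub-tree is compressed into a thin bubble, and its anchor edge is rerouted along a path that the sub-tree used to occupy. Sub-trees of small *exposed height* can then be put in standard positions, which leaves few sub-problems. In our setting this rerouting is illegal, because a path may go up and down while a straight edge cannot. We show that the rest of the drawing can be moved aside to make the vacated route monotone.

In this paper we decide whether a planar graph of treewidth $w$ has a drawing of height $h$ in time $2^{O(\min\{w,h\}\cdot h)}n^{O(1)}$, with free or prescribed embedding (Theorem 13). This lowers the exponent of [12] from cubic to quadratic, although our dependence on $n$ is not linear. We also show that $O(\log n)$ layers suffice for every outerplanar embedding. Together, these results answer the three questions above and give an exact algorithm for Halin graphs (Theorem 15).

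Besides bubbling, we use several existing ideas. Small and large angles, and the completion of faces to an $st$-graph, come from upward planarity [4]. Dynamic programs over such angles appear in [10]. Face-by-face conditions close to those of Section 5 are known for strip planarity [2] and flat foldings [1]. Our reduced words are labelled versions of the typical sequences of [9, 16], and our disks are the bonds of the medial graph used in [20].

## 2 Background and terminology

### 2.1 Drawings and bridges

**Convention.** Input graphs are simple and planar. Components can be drawn side by side, so we assume that $G=(V,E)$ is connected and has an edge. An *embedding* is a rotation system together with an outer face. An *outerplane* graph is an embedded graph with all vertices on the outer face. Ordered trees are outerplane.

**Monotone drawings.** A polygonal arc is *monotone* if its $y$-coordinate is strictly monotone. A *monotone drawing* is a crossing-free drawing in which each edge is a monotone arc or a horizontal segment. The following result is due to [13, 19]; see [5] for the version with horizontal edges.

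**Lemma 1 (Straightening).** *Every monotone drawing on $h$ layers can be turned into a straight-line drawing with the same $y$-coordinates and the same left-to-right order of vertices and edges on each layer.*

These orders determine the embedding, and we store monotone drawings by listing them. The orders impose linear inequalities on the $x$-coordinates of the vertices, so linear programming finds the straight-line drawing in polynomial time. From now on we work with monotone drawings.

**Bridges.** Let $X\subseteq V$. For a component $C$ of $G-X$, the *bridge of $C$* consists of all edges with an end in $C$. The *$X$-bridges* are these sets and the single edges with both ends in $X$. They partition $E$. The *boundary* $\partial A$ of $A\subseteq E$ is the set of vertices incident to both $A$ and $E\setminus A$. Note that $\partial A\subseteq X$ if and only if $A$ is a union of $X$-bridges.

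### 2.2 Channels

We use one geometric operation throughout.

**Lemma 2 (Opening a channel).** *Let $\Gamma$ be a crossing-free polygonal drawing and let $a<b$. Let $\alpha$ be a simple polygonal arc from the line $y=a$ to the line $y=b$, whose interior misses $\Gamma$ and lies in the open strip $a<y<b$. Then $\Gamma$ can be redrawn so that the ends of $\alpha$ are joined by a monotone arc whose interior misses the drawing. Nothing changes outside the open strip, and all $y$-coordinates are kept. A neighbourhood of each vertex or bend in the open strip is only translated.*

*Proof.* Choose $a<a'<b'<b$ so that no vertex or bend of $\Gamma\cup\alpha$ has its $y$-coordinate in $(a,a']\cup[b',b)$. Between $y=a$ and $y=a'$ we see non-crossing segments that run from one line to the other, and exactly one belongs to $\alpha$. The same holds between $y=b'$ and $y=b$.

Thus $\alpha$ cuts the strip $a'\le y\le b'$ into a left and a right part. Translate the portion of $\Gamma$ in the left part horizontally into $x<0$, and the portion in the right part into $x>0$. In this strip, replace $\alpha$ by the segment on $x=0$. The order of the points on $y=a'$ and on $y=b'$ is unchanged. We can therefore rejoin them to their old partners on $y=a$ and $y=b$ by non-crossing segments. ∎

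## 3 Overview of the algorithm

The algorithm is a dynamic program with one table for each of certain edge sets $A$. An entry gives the layers of the vertices of $\partial A$ and describes the unfinished faces that run between them. Three ingredients bound the number of entries.

First, many components may hang from the same one or two vertices, and they can be arranged in too many ways. In Section 4 we delete all but $O(h)$ of them, keeping those of largest exposed height. The others can be put back as bubbles.

Second, an unfinished face can be long. In Section 5 we show that drawability is decided by one word per face. Cancelling zigzags leaves only $2^{O(h)}$ possible words.

Third, we do not know the embedding. In Section 6 we show that every embedding can be assembled from edge sets whose boundary lies in a bag of one fixed tree decomposition, and whose edges are consecutive around every vertex. Such a set has only $O(w)$ unfinished faces.

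Section 7 gives the dynamic program, and Section 8 bounds the optimal height of outerplane graphs.

## 4 Bubbling a component

In this section the embedding is free. Let $X$ consist of one or two vertices. A component of $G-X$ is *attached to $X$* if its neighbourhood is exactly $X$. The *multiplicity* of $G$ is the largest number of components attached to one such set.

A component $C$ attached to $X=\{v\}$ is *exposed* in a drawing if its vertices lie strictly on one side of the layer of $v$. A component attached to $X=\{u,v\}$ is *exposed* if its vertices lie strictly between the layers of $u$ and $v$. The *exposed height* $eH(C)$ is the minimum height of a monotone drawing of the bridge of $C$ in which $C$ is exposed. We set $eH(C)=\infty$ if there is no such drawing on $h$ layers.

**Lemma 3.** *In a monotone drawing on $h$ layers, at most $4h$ components attached to $X$ are not exposed.*

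*Proof.* Let $C$ be attached to $X$ and not exposed. We claim that its bridge contains an arc from some $v\in X$ to another point on the layer of $v$, with interior disjoint from $X$. If $X$ has two vertices on one layer, take a path between them. Otherwise, let $B$ be the drawing of the bridge minus the points of $X$. It is connected and has $X$ in its closure. If $B$ avoided the layers of $X$, then $C$ would be exposed. So $B$ meets one of these layers, and the claim follows.

It remains to show that at most $2h$ such arcs start at a given $v$. At most two start with a horizontal edge. Cut each of the others at its first return to the layer of $v$. Classify it by whether it runs above or below this layer, and whether it ends left or right of $v$.

Two arcs of one class have disjoint interiors. Hence one lies in the region bounded by the other and the layer of $v$, and their points farthest from that layer have different $y$-coordinates. These coordinates belong to vertices, so they are integers. The four classes thus contain at most $2(h-y(v))+2(y(v)-1)=2h-2$ arcs. ∎

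A *bundle* is a family of $4h+2$ components attached to the same set. A member of smallest exposed height is *light*.

**Lemma 4 (Bubbling).** *Let $C_0$ be a light member of a bundle. Then $G-C_0$ is connected, and it has a drawing on $h$ layers if and only if $G$ has one.*

*Proof.* The other members keep $G-C_0$ connected, and one implication is trivial. Take a drawing of $G-C_0$ on $h$ layers. By Lemma 3, some other member $C$ is exposed. Let its bridge occupy the layers $a,\dots,b$. Then
$$b-a+1\ \ge\ eH(C)\ \ge\ eH(C_0).$$

If $X=\{u,v\}$, let $\alpha$ be a $u$–$v$ path in the bridge of $C$. If $X=\{v\}$, assume by reflection that $v$ is on layer $a$. Let $\alpha$ be a path in the bridge from $v$ to layer $b$, stopped when it first reaches that layer.

Erase $C$ and its bridge, and apply Lemma 2 to the vacated route $\alpha$. We get a monotone arc from layer $a$ to layer $b$ that meets the remaining drawing only in $X$. Take two close copies of it that are disjoint except in $X$, one for $C$ and one for $C_0$.

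Both components have exposed drawings within the layers $a,\dots,b$, with the vertices of $X$ on their present layers. For $C_0$ and $|X|=2$, this may require stretching the edges at the upper vertex of $X$. Shear such a drawing so that $X$ lies on $x=0$. If its arc is $x=\beta(y)$, insert the drawing by the map
$$(x,y)\mapsto(\beta(y)+\delta x,\ y).$$
Near a vertex of $X$, the image lies in a cone around the arc whose opening tends to zero with $\delta$. Elsewhere the arc has positive distance from the rest of the drawing. So a small $\delta>0$ creates no crossing, and we obtain a monotone drawing of $G$. ∎

Given an optimal exposed drawing of $C_0$, this construction takes polynomial time. To apply the lemma we need the exposed heights. The next lemma will let the dynamic program compute them.

**Lemma 5.** *Choose a bundle with the smallest total number of vertices. Then the bridge of each member, viewed as a graph, has multiplicity at most $4h+3$.*

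*Proof.* Let the bundle be attached to $X$, and let $H$ be the bridge of a member $C$. Suppose that $4h+4$ components of $H-X'$ are attached to $X'$. At most two contain a vertex of $X$. The others are subsets of $C$, whose vertices have the same neighbours in $H$ as in $G$. They are therefore components of $G-X'$ attached to $X'$, and they contain a smaller bundle. ∎

## 5 Simplifying the faces

### 5.1 Plans and words

**Flat edges.** Fix *levels* $\lambda\colon V\to\{1,\dots,h\}$. An edge $uv$ is *flat* if $\lambda(u)=\lambda(v)$. Obtain $G^\lambda$ by replacing each flat edge $uv$ with two paths of length two, whose middle vertices have levels $\lambda(u)\pm\frac13$. Every edge of $G^\lambda$ goes up or down.

We consider rotation systems of $G^\lambda$ in which the two paths of each flat edge bound a face, called its *lens*. We do not assume that these rotation systems are planar. Faces are the closed walks traced by the rotation system, with the face on the left.

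**Angles.** An *angle* is a pair of consecutive edges around a vertex. A vertex of degree one has one angle. An angle is *passing* if one of its edges goes up from the vertex and the other goes down. Otherwise it is a *switch*, and it is a local maximum or minimum of its face.

A *plan* consists of levels, a rotation system as above, and a label *small* or *large* on each switch. Small, passing and large angles have *weights* $0$, $1$ and $2$. A vertex is *consistent* if its angles have total weight $2$. It then has two passing angles and no large one, or one large angle and no passing one.

A monotone drawing on $h$ layers defines a plan. Replace its horizontal edges by thin rhombi, and rescale between the layers so that the new vertices get their levels. Label a maximum large if its angle contains the upward direction, and a minimum large if its angle contains the downward direction. Label all other switches small. Every vertex is then consistent.

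**Words.** The *letter* of a switch records its level, its label, and whether it is a maximum or a minimum. There are at most $12h$ letters. The *word* of a walk along a face lists the letters of its switches, cyclically if the walk is closed.

Put $\varepsilon=1/9$. The *altitude* of a letter of level $\ell$ is

- $\ell+\varepsilon$ for a large maximum or a small minimum, and
- $\ell-\varepsilon$ for a small maximum or a large minimum.

Maxima and minima alternate, and each maximum has greater altitude than its neighbours.

The *gap* between two consecutive letters is the absolute difference of their altitudes. Four consecutive letters $p,q,r,s$ form a *zigzag* if the middle gap is at most each of the other two. Equivalently, the altitudes of $q$ and $r$ lie weakly between those of $p$ and $s$. If $q$ and $r$ have different labels, we may *cancel* the zigzag by deleting $q$ and $r$. This plays the role of the bend cancellations of [18].

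A cyclic word is *inner* if some sequence of cancellations leaves two small letters. It is *outer* if some sequence leaves two large letters. A plan is *valid* if all vertices are consistent, one face that is not a lens has an outer word, and all other faces have inner words.

### 5.2 Cancelling zigzags

A cyclic word with at least four letters has a zigzag at its smallest gap. In a drawing, all zigzags can be cancelled in any order.

**Lemma 6.** *Let $f$ be a face in the plan of a monotone drawing, and let $W$ arise from its word by cancellations. Then every zigzag of $W$ can be cancelled. If $W$ has two letters, they are both small when $f$ is bounded, and both large otherwise.*

*Proof.* Consider a directed simple closed polygonal curve without horizontal segments. Say that it *realizes* a word if its local extrema correspond in order to the letters and lie at their altitudes, with left turns at small letters and right turns at large ones.

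The word of $f$ is realizable. Follow the boundary of $f$ closely from inside $f$. For a small $\varepsilon'>0$, turn around inside each switch angle at vertical distance exactly $\varepsilon'$ from its vertex. Then reparametrize the $y$-axis so that $\ell\pm\varepsilon'$ becomes $\ell\pm\varepsilon$ for each level $\ell$. The curve runs counterclockwise if $f$ is bounded and clockwise otherwise. By the theorem of turning tangents, the number of small letters minus the number of large ones is $2$ or $-2$, respectively. Cancellations preserve this difference, which proves the last statement.

Now let $\gamma$ realize a word with a zigzag $p,q,r,s$. We show that the zigzag can be cancelled and that the result is realizable. The lemma then follows by induction. By symmetry let $p$ be a minimum. Lower $q$ and raise $r$ slightly, so that
$$y(p)<y(r)<y(q)<y(s).$$

A horizontal line between $r$ and $q$ meets the pieces $pq$, $qr$ and $rs$ in points $z_1$, $z_2$ and $z_3$. If $z_3$ lay between $z_1$ and $z_2$, the piece $rs$ would be trapped under the cap through $q$ and could not reach $s$. Likewise $z_1$ does not lie between $z_2$ and $z_3$. So $z_2$ is the middle point, and $\gamma$ turns in opposite directions at $q$ and $r$. Their labels therefore differ.

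Choose $a$ slightly above $y(p)$ and $b$ slightly below $y(s)$, so that no bend of $\gamma$ lies on $y=a$ or $y=b$. Let $\alpha$ be the part of $\gamma$ from the line $y=a$ on $pq$ to the line $y=b$ on $rs$. Apply Lemma 2 to $\alpha$ and the rest of $\gamma$. The extrema $q$ and $r$ disappear, and all others keep their altitudes and turning directions. ∎

A non-cyclic word is *reduced* if it has no zigzag.

**Lemma 7.** *There are $2^{O(h)}$ reduced words.*

*Proof.* Let $g_1,g_2,\dots$ be the gaps of a reduced word. If $g_{i-1}\ge g_i$, then $g_i>g_{i+1}$. So the word splits into a prefix with strictly increasing gaps and a suffix with strictly decreasing gaps.

In the prefix, the maxima strictly rise and the minima strictly fall. It is thus determined by its set of letters and by whether it starts with a maximum. The same holds for the suffix. This gives at most $(2\cdot2^{12h})^2$ words. ∎

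### 5.3 From words to drawings

**Proposition 8.** *Given a valid plan, one can construct in polynomial time a monotone drawing of $G$ with the levels and rotation system of the plan. Its outer face is the face with the outer word.*

*Proof.* We may assume that the cancellations are given; the dynamic program will supply them. We mirror each cancellation by adding edges to $G^\lambda$ that cut off a face with exactly two switches, both small. All vertices remain consistent. What is left of an original face has one switch for each letter of its current word, of the same kind and label. For a letter of level $\ell$, we maintain that the vertex of its switch has $y$-coordinate

- equal to $\ell$, if the letter is small;
- in $[\ell,\ell+\varepsilon)$, if it is a large maximum;
- in $(\ell-\varepsilon,\ell]$, if it is a large minimum.

Consider a cancellation in $p,q,r,s$. After possibly reading the word backwards and exchanging up and down, $q$ is a large maximum and $r$ is a small minimum. Let $\ell_q$ and $\ell_s$ be the levels of the letters $q$ and $s$.

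**Case 1) $s$ is small.** Comparing altitudes gives $\ell_s-\varepsilon\ge\ell_q+\varepsilon$, so $y(s)>y(q)$. Add an edge from the angle $q$ to the angle $s$. It splits $q$ into two passing angles and $s$ into two switches, which we label small. The face cut off has the switches $r$ and $s$.

**Case 2) $s$ is large.** Now $\ell_s\ge\ell_q$. Add a vertex $z$ with
$$\max\{y(q),y(s)\}<y(z)<\ell_s+\varepsilon,$$
and join it to the angles $q$ and $s$. Each of these splits into two passing angles. Label $z$ small in the face cut off, whose other switch is $r$. Label $z$ large in the remaining face, where it takes over the letter $s$.

Both cases preserve the invariants. At the end, every face has two switches. There are exactly two large angles, a maximum and a minimum on the same face. Direct all edges upwards. By consistency, the vertices of the two large angles are the only sink and the only source, and every other vertex has two passing angles.

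Let there be $n'$ vertices, $m'$ edges and $f'$ faces. Counting angles gives $2m'=2f'+2(n'-2)$, that is, $n'-m'+f'=2$. So the rotation system is planar. Taking the face with the large angles as the outer face, we have a plane $st$-graph.

Each bounded face of a plane $st$-graph has a left and a right directed boundary path. The faces can be added one by one to the left boundary of the graph, so that the left path of each new face lies on the current right boundary (see [11]). Draw the left boundary of the graph vertically, with the given $y$-coordinates. Draw the right path of each new face as a monotone arc just right of its left path, again with the given $y$-coordinates.

Delete the added vertices and edges. The lens of a flat edge $uv$ is a bounded face whose boundary crosses the layer of $u$ exactly at $u$ and $v$. It therefore contains the open segment $uv$, and we replace its two paths by this segment. ∎

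## 6 Disks

Fix a tree decomposition of $G$ with $O(n)$ nonempty bags of size at most $k$. For now, also fix a planar rotation system. The *medial graph* $M$ has vertex set $E$, and two edges of $G$ are adjacent in $M$ if they are consecutive around a common end. The graph $M$ is connected, and every $X$-bridge is connected in $M$. A *disk* is a nonempty proper subset $A\subset E$ such that both $A$ and $E\setminus A$ are connected in $M$.

**Lemma 9.** *The edges of a disk are consecutive around each vertex.*

*Proof.* Draw $M$ with its vertices at the midpoints of the edges of $G$ and its edges across the angles. Suppose that $e_1,e_3\in A$ and $e_2,e_4\notin A$ occur in the order $e_1,e_2,e_3,e_4$ around $v$. There are disjoint paths in $M$ from $e_1$ to $e_3$ and from $e_2$ to $e_4$. Close both through $v$ along half-edges of $G$. The two closed curves cross exactly once, which is impossible in the plane. ∎

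**Proposition 10 (Disk decomposition).** *Let $A$ be $E$ or a disk whose boundary lies in a bag, and let $|A|\ge2$. Then there are a bag $X$ and a partition $A=A_1\sqcup A_2$ such that each $A_i$ is a disk or a single edge, and $\partial A_i\subseteq X$. They can be found in polynomial time.*

*Proof.* If $A=E$, choose $e$ such that $M-e$ is connected. Take $\{e\}$, $E\setminus\{e\}$, and a bag containing both ends of $e$.

Otherwise, let $Z$ be the set of edges of $A$ with an $M$-neighbour outside $A$. This set is nonempty, and every vertex of $\partial A$ is incident to an edge of $Z$. Fix $e\in Z$.

**Case 1) $|Z|\ge2$.** Walk in the decomposition tree from a bag containing $\partial A$ to the nearest bag containing both ends of $e$. Stop at the first bag $X$ for which $Z$ is not contained in one $X$-bridge. This happens at the latest at the last bag, where $\{e\}$ is a bridge.

We claim that $\partial A\subseteq X$. Suppose that the current bag $Y$ contains $\partial A$ and that we do not stop. Then $Z$ lies in the bridge of a component $C$ of $G-Y$. All bags meeting $C$ lie in one branch of the tree at $Y$. Since $e$ has an end in $C$, our walk enters this branch. Each vertex of $\partial A$ has a neighbour in $C$, so it occurs in this branch as well as in $Y$. It therefore lies in the next bag, and the claim follows by induction.

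So $A$ is a union of $X$-bridges, and two of them meet $Z$. Contract each bridge in $M[A]$ and take a spanning tree. Delete a tree edge on the path between these two bridges. This partitions $A$ into unions $A_1,A_2$ of $X$-bridges that are connected in $M$ and both meet $Z$. The complement of $A_1$ is $A_2\cup(E\setminus A)$, which is connected because $A_2$ meets $Z$. Thus $A_1$ is a disk, and likewise so is $A_2$.

**Case 2) $Z=\{e\}$.** Take $A_1=\{e\}$, $A_2=A\setminus\{e\}$, and a bag containing both ends of $e$. Both boundaries consist of ends of $e$. The complement of $A_2$ is connected, so it remains to show that $A_2$ is connected.

At a vertex of $\partial A$, the edges of $A$ form an interval by Lemma 9. Its first and last edges lie in $Z$, so the interval is just $e$. Since $A$ is connected and $|A|\ge2$, exactly one end $v$ of $e$ is outside $\partial A$, and all $M$-neighbours of $e$ in $A$ are incident to $v$. All edges at $v$ belong to $A$, and those other than $e$ are connected in $M$. Hence removing $e$ does not disconnect $A$. ∎

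Applying the proposition recursively gives a binary *structure tree* with root $E$ and single edges as leaves. It depends on the rotation system. However, each of its splits divides the $X$-bridges of some bag $X$, and the bridges do not depend on the rotation system.

**Lemma 11.** *If $G$ has multiplicity at most $\mu$, then each bag $X$ has at most $(4\mu+5)k$ bridges.*

*Proof.* At most $3k$ edges have both ends in $X$. At most $\mu k$ components of $G-X$ have one neighbour. The neighbourhoods of size two are the edges of a simple planar graph on $X$, namely a minor of $G$. So at most $3\mu k$ components have two neighbours. Finally, contracting the $t$ components with at least three neighbours gives a bipartite planar graph with at most $k+t$ vertices and at least $3t$ edges. Hence $3t\le2(k+t)$ and $t\le2k$. ∎

## 7 The dynamic program

We allow each vertex a list of permitted layers, because we need this for exposed heights.

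**Proposition 12.** *Let $G$ be given with lists $L(v)\subseteq\{1,\dots,h\}$ and a tree decomposition with bags of size at most $k\le2h+2$. Suppose that either*

1. *$G$ has multiplicity at most $4h+3$, or*
2. *a planar rotation system, and possibly the outer face, is prescribed.*

*Then in time $2^{O(kh)}n^{O(1)}$ one can find a monotone drawing that respects the lists and prescriptions, or report that none exists.*

*Proof.* We first treat case 1.

**Partial plans.** A *partial plan* on $A\subseteq E$ is defined like a plan of the graph formed by $A$, with levels taken from the lists. The only difference is that the edges at each vertex of $\partial A$ are ordered linearly instead of cyclically. One angle is therefore missing at each boundary vertex. Face tracing gives closed walks and *open walks*. Exactly one open walk starts at each boundary vertex, and exactly one ends there.

**Signatures.** A *signature* of a partial plan has one bit, which tells whether a closed walk has an outer word. For each $v\in\partial A$, it also records:

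- the level of $v$ and the total weight of the angles present at $v$;
- the last vertex of the open walk starting at $v$;
- whether the first and last edges of that walk are traversed up or down;
- a reduced word obtained from the word of that walk by cancellations.

By Lemma 7 and $k=O(h)$, there are $2^{O(kh)}$ signatures when $|\partial A|\le k$.

**Filling the tables.** We keep a table of signatures for every nonempty set $A$ whose boundary lies in a bag. We fill the tables in order of increasing $|A|$. For a single edge, the candidates are its $O(h^2)$ partial plans in which the lens, if there is one, has two small switches.

For larger $A$, try every bag $X$ and every partition of $A$ into two nonempty unions $A_1,A_2$ of $X$-bridges. Try every pair of their stored signatures that agree on the levels of common vertices. At each common vertex $v$, concatenate the two linear orders in either order. If $v\notin\partial A$, also close the result to a cyclic order.

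Each new angle joins the end of an open walk to the start of an open walk. The recorded directions tell whether the angle is passing, a maximum or a minimum. For a switch, try both labels. Update the weights, and concatenate the words with the new letters between them.

In each candidate, cancel zigzags until the open words are reduced and the closed words have two letters. Discard the candidate if any of the following occurs:

- a zigzag cannot be cancelled;
- a closed word ends with one small and one large letter;
- two closed words are outer, counting those recorded by the bits;
- a vertex has weight above $2$, or a vertex outside $\partial A$ has weight below $2$.

Store the signatures of the remaining candidates. Accept if the table of $E$ contains a signature whose bit is set.

**Correctness.** A cancellation in the word of an open walk is also a cancellation in the word of any face that later contains this walk. By induction, each stored signature therefore comes from a partial plan whose non-boundary vertices are consistent, and whose closed words are inner except for at most one outer word, as recorded by the bit. If we accept, backtracking gives a valid plan together with its cancellations. Proposition 8 then gives the drawing.

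Conversely, suppose that a drawing exists. Take its plan and a structure tree for its rotation system. By Lemma 9, the plan restricts to a partial plan on each set of the tree. At each split, the orders of the parent are concatenations of the orders of its children. The algorithm tries this split, these concatenations and the correct labels.

By Lemma 6, the resulting candidate is never discarded, whichever cancellations were made earlier. By induction, every set of the tree receives a signature of its restricted plan. So we accept.

**Running time.** By Lemma 11, each bag has $O(kh)$ bridges. It thus gives $3^{O(kh)}$ pairs $(A_1,A_2)$. For each of them there are $2^{O(kh)}$ pairs of signatures and $2^{O(k)}$ choices of orders and labels. This proves the bound in case 1.

In case 2, compute one structure tree for the given rotation system and use only its sets and splits. Concatenate as the rotation system prescribes. If the outer face is prescribed, allow only that face to have an outer word. The same proof applies, and Lemma 11 is not needed. ∎

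We can now combine the dynamic program with bubbling.

**Theorem 13.** *Let $G$ be a planar graph with $n$ vertices and treewidth $w$. In time*
$$2^{O(\min\{w,h\}\cdot h)}\,n^{O(1)}$$
*one can find a straight-line drawing of $G$ on $h$ layers, or report that none exists. The same holds for connected $G$ with a prescribed rotation system or embedding.*

*Proof.* A graph drawn on $h$ layers has pathwidth, and hence treewidth, at most $h$ [14]. For a given $t$, Korhonen's algorithm [15] takes time $2^{O(t)}n$ and either returns a tree decomposition of width at most $2t+1$ or certifies that $w>t$. Run it for $t=1,\dots,h$ until it succeeds, and reject if it never does. We obtain bags of size $k\le2\min\{w,h\}+2$. The decomposition restricts to all subgraphs.

If a rotation system is prescribed, apply Proposition 12 and Lemma 1.

Otherwise, while a bundle exists, find one with the fewest vertices by trying all sets $X$ of size one or two. By Lemma 5, Proposition 12 applies to the bridge of each member $C$. For each $d\le h$, test whether $eH(C)\le d$ using the following lists:

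- If $X=\{v\}$, put $v$ on layer $1$ and $C$ on the layers $2,\dots,d$.
- If $X=\{u,v\}$, put $u$ on layer $1$, $v$ on layer $d$, and $C$ on the layers $2,\dots,d-1$.

Delete a light member, and keep its optimal exposed drawing if it has one. By Lemma 4, the answer does not change.

After fewer than $n$ deletions, the multiplicity is at most $4h+1$, and we apply Proposition 12 once more. If it finds a drawing, bubble the deleted components back in reverse order and apply Lemma 1. In total, Proposition 12 is used $O(h^2n)$ times. ∎

## 8 Outerplane graphs need few layers

Logarithmic height is known for ordered trees [3], and for outerplanar graphs when the embedding may change [5, 7]. We need it for a prescribed outerplanar embedding. As in those works, we recurse along a path.

**Lemma 14.** *Every outerplane graph with $n$ vertices has a straight-line drawing on $O(\log n)$ layers with the same embedding.*

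*Proof.* Add edges, keeping the embedding, so that $G$ is maximal outerplane. Call a monotone drawing *standard* if all vertices are on its outer face. A standard drawing has the given embedding up to reflection.

Let $I$ be a set of consecutive layers. A triangle in the plane *spans* $I$ if each corner lies strictly above or strictly below all of $I$, and both cases occur. By Lemma 1, it suffices to prove the following by induction on $m$.

*Claim.* Let $G$ have $m\ge1$ inner faces, and let $uv$ be an outer edge. Let $\Delta$ be a triangle with side $uv$ that spans $I$, where $|I|\ge5(\lfloor\log_2m\rfloor+1)$. Then $G$ has a standard drawing in which $uv$ is that side, everything else lies in the interior of $\Delta$, and all other vertices lie on layers of $I$.

**The strip.** Start at the edge $uv$ and enter its inner face. Leave each face through the one of its other two edges that has more inner faces beyond it, breaking ties arbitrarily. Stop on reaching an outer edge. Call the crossed edges, including the first and last, *rungs*. The third edge of each visited face is a *side edge*. Fewer than $m/2$ inner faces hang beyond any side edge.

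The two rungs of a visited face share a vertex, its *pivot*. Group consecutive faces with the same pivot into maximal *fans*, with pivots $p_1,\dots,p_t$. Write the first rung as $p_0p_1$ and the last as $p_tp_{t+1}$. The side edges of the $i$-th fan form a path from $p_{i-1}$ to $p_{i+1}$, all of whose vertices are adjacent to $p_i$.

**Placing the pivots.** We ignore $\Delta$ for now and write $I=\{1,\dots,d\}$. Put $y_j=d-1$ for even $j$ and $y_j=1$ for odd $j$. Define
$$q_{2j}=(j,\,y_j+1),\qquad q_{2j+1}=(j,\,y_j).$$
Up to exchanging up and down, one of two cases holds.

- If $p_0$ and $p_1$ both lie above $I$ in $\Delta$, place $p_i$ at $q_i$. Then raise $p_0$ and $p_1$ by two layers.
- If $p_0$ lies below $I$ and $p_1$ above, place $p_i$ at $q_{i+3}$. Then lower $p_0$ and raise $p_1$ by one layer.

The triangles $T_i=p_{i-1}p_ip_{i+1}$ have disjoint interiors and form a band. The side $p_{i-1}p_{i+1}$ lies on the boundary of the band, and its ends lie on opposite sides of $J=\{3,\dots,d-2\}$.

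**Drawing a fan.** Write the path of the $i$-th fan as $x_0,\dots,x_r$, where $x_0$ is on the same side of $J$ as $p_i$. By symmetry, let this be the upper side. Place $x_1,\dots,x_{r-1}$ on the top layer of $J$ inside $T_i$, in this order starting from the side $x_0x_r$. Draw the edges of the fan straight.

Choose a point $z$ just outside the side $x_0x_r$, next to an interior point of this side that lies below $J$. The triangles $x_{j-1}x_jz$, for $1\le j\le r$, have disjoint interiors and lie on the outer side of the path. If the points $z$ are close enough to the band, the triangles of different fans have disjoint interiors too.

Each of these triangles spans the lowest $d-5$ layers of $J$. By induction, the subgraph hanging at $x_{j-1}x_j$ can be drawn in it. We obtain a standard drawing of $G$.

**Moving into $\Delta$.** All vertices except $u$ and $v$ lie on layers of $I$, and $G-u-v$ is connected. If $u$ and $v$ are on opposite sides of $I$, the rest of the drawing therefore lies on one side of the edge $uv$. If both are above $I$, their edges reach the top layer of $I$ in two groups that do not interleave. Indeed, otherwise two edges at one of them and a path in $G-u-v$ would enclose the other.

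Remove $uv$ and keep the part of the drawing between the extreme layers of $I$. Squeeze and shear it horizontally into the interior of $\Delta$. Join the corners $u$ and $v$ by segments to the points where their edges reach these layers, and draw $uv$ as the side of $\Delta$. After reflecting the squeezed part if necessary, this creates no crossing, because $\Delta$ is convex, and it keeps the embedding up to reflection. ∎

**Theorem 15.** *A straight-line drawing of minimum height can be computed in polynomial time for*

1. *ordered trees, and more generally connected outerplane graphs with their given embedding;*
2. *outerplanar graphs, where the minimum is over all planar embeddings;*
3. *Halin graphs.*

*Proof.* All these graphs have treewidth at most three. Their minimum height is $O(\log n)$, by Lemma 14 in the first two cases and by [8] in the third. Apply Theorem 13 for $h=1,2,\dots$ until it succeeds. Each run takes time $2^{O(\log n)}n^{O(1)}=n^{O(1)}$. ∎

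## 9 Discussion

The proof of Theorem 15 applies to every class of planar graphs with bounded treewidth and logarithmic optimal height. The degree of the resulting polynomial is large, and we have not tried to reduce it. It would be interesting to find a near-linear algorithm for ordered trees.

For general planar graphs, the exponent $h^2$ comes from storing $O(h)$ open walks with $O(h)$ bits each. We do not know whether time $2^{o(h^2)}n^{O(1)}$ is possible. We also leave open whether the polynomial factor in Theorem 13 can be made linear, as it is in [12].
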